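# Elgot Iteration by Counting Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov's *Uniform Elgot Iteration in Foundations* culminates in the following theorem: under a categorical form of countable choice, the extensional quotient of the delay monad is the initial pre-Elgot monad, and if the quotient is effective, it is a strong Elgot monad with least-fixpoint iteration. We give a short equational proof that needs no effectiveness assumption. It rests on the observation that any solution of the equation counting the steps of a loop yields the least solution of the loop itself. On the way we reprove the structure theory of the monad of free Elgot algebras. The same structure theory was originally asserted for free *uniform-iteration* algebras. We show that this version is false in general: in a topos it is equivalent to the limited principle of omniscience.

## 1 Introduction

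Kleene's normal form theorem splits a computation into two parts: an unbounded search for the running time, and a bounded simulation for that long. Consider a loop

  f : X → K(Y + X),

where K is a monad of possibly divergent computations. If bₙ(x) is the outcome of at most n rounds from x, and c(x) computes the number of rounds preceding the exit, then the result of the loop should be

  f†(x) = n ← c(x); bₙ₊₁(x).

We use this formula as a definition. Its shape puts it below every upper bound of the bₙ, and one unfolding shows that it is a fixpoint. All that is needed of c is that it satisfies its evident recursive equation. We call such a c a *clock*.

Our aim is the countable choice theorem of [9, Theorem 37]. Let QX be the quotient of the delay monad DX that forgets running times, and suppose that (−)^ℕ preserves this quotient. The theorem says that Q is the initial (strong) pre-Elgot monad and, if the quotient is effective, a strong Elgot monad whose iteration gives least fixpoints. We prove all of this without effectiveness (Theorem 16), from three ingredients.

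- *Invariance.* A quantity that is constant along a loop may be evaluated at the exit. This gives the equational lifting law.
- *Normal form.* A loop with a clock has a least fixpoint, given by the formula above.
- *Sequential search.* The operation that runs a stream of computations until one succeeds descends from D to Q. This one operation provides both the monad structure and the clocks.

The proof in [9] instead makes Q1 a distributive lattice and then an ω-frame, uses effectiveness to make Qℕ an internal ω-cpo, and extends iteration from ℕ to other result objects. We need none of these constructions.

One part of [9] cannot be proved as stated. Its Theorems 22 and 29 assert that stable free uniform-iteration algebras form an equational lifting monad and the initial pre-Elgot monad. Section 7 gives a counterexample and determines when these assertions hold. We prove them, together with the accompanying order enrichment and Kleene theorem, for stable free *Elgot* algebras. This is the version that the countable choice theorem requires.

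**Previous related work.** Elgot algebras are due to Adámek, Milius and Velebil [2], the delay monad to Capretta [5], and equational lifting monads to Bucalo, Führmann and Simpson [4]. Our order is that of restriction categories [7]. Chapman, Uustalu and Veltri [6] made the delay quotient a monad in type theory with countable choice. Iteration is usually obtained from countable joins, as in [8, 10].

Several ideas below come from [9]: search-algebras, the invariance argument (compare its Lemma 20), and the split epimorphisms in Theorem 14. The step-counting formula also occurs there. It is derived by long uniformity calculations for an iteration operator that is already given, and is then used to extend iteration from ℕ to other result objects. Our contribution is that an arbitrary clock suffices, and that the formula can be checked by one unfolding. We do not assume any lemma of [9].

Vatthauer's Agda development [14] works with stable free Elgot algebras and establishes the equational lifting and initiality statements for them. It needs fewer assumptions on the category for this part, whereas we keep the setting of [9] and use D to shorten the arguments. We know of no earlier record of the counterexample, or of the redundancy of effectiveness.

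## 2 Categories, Monads and Terms

As in [9], **C** is an extensive category with finite products, a stable (parametrized) natural number object ℕ and exponentials X^ℕ. In this setting the final coalgebras DX = νγ. X + γ exist, as retracts of (X+1)^ℕ [6, 9]. Equalizers are not assumed.

**Terms.** Variables range over generalized elements, so an equation between terms is an equation between morphisms. Terms may contain parameters that are not displayed. Case distinctions on coproducts are justified by extensivity. For s : X^ℕ, we write sₙ for the entries, s′ for the tail, and h∘s for h^ℕ(s).

**Strong monads.** We use Moggi's notation x ← p; t [13], with the scope extending as far right as possible, and write p; t if x does not occur in t. A strong monad amounts to a unit η and such a binding operation, compatible with substitution in the parameters and satisfying the unit and associativity laws. Kleisli lifting is k\*(p) = (x ← p; k(x)), and strength is τ(z,p) = (x ← p; η(z,x)). We abbreviate

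  match p {inl y ↦ t | inr x ↦ u} := v ← p; case v of inl y ↦ t | inr x ↦ u.

A strong monad is *commutative* if independent bindings can be exchanged. It is an *equational lifting monad* if it is commutative and satisfies

  x ← p; t(p, x) = x ← p; t(ηx, x).  (1)

The usual formulation τΔ = K⟨η, id⟩ is the case t = η, which implies all other cases.

**Recursion.** "By induction" always means that the two sides of an equation satisfy the same primitive recursion. For example, powers of endomorphisms satisfy uⁿ⁺¹ = u uⁿ = uⁿ u and uᵐ⁺ⁿ = uᵐ uⁿ. They also satisfy the *fusion* rule: h(z, u(w)) = v(h(z,w)) implies h(z, uⁿ(w)) = vⁿ(h(z,w)).

## 3 Properties of the Delay Monad

Let out : DX → X + DX be the final coalgebra, with inverse [now, ▷]. For f : Z → X + Z, let coit f : Z → DX be the unique coalgebra morphism. We recall the standard corecursion principles.

**Proposition 1** ([1, 5, 12]). *D is a strong monad with unit now, and (x ← ▷d; t) = ▷(x ← d; t). Moreover:*

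1. *for every e : Z → DY + Z there is a unique h : Z → DY with h = [id, ▷h] e;*
2. *for every e : Z → D(DY + Z) there is a unique h : Z → DY with h = ▷ [id, h]\* e.*

Clause 1 says that DY is a completely iterative algebra. Clause 2 is the solution theorem for the guarded morphism ▷ [D inl, now inr]\* e.

We write μ for the multiplication of D and ∞ for the unique fixpoint of ▷. By uniqueness, (x ← ∞; t) = ∞.

**Lemma 2.** *(x ← d; ▷ⁿt) = ▷ⁿ(x ← d; t), and D is commutative.*

*Proof.* By Proposition 1(1), two terms that commute with ▷ in the variable d and agree at d = now x are equal. This gives the first claim for n = 1, and hence for all n by induction. Consequently both (x ← d; y ← e; t) and (y ← e; x ← d; t) commute with ▷ in d. They also agree at d = now x. ∎

**Lemma 3 (Invariance).** *Let f : Z → X + Z, e : X → W and s : Z → W satisfy s = [e, s] f. Then*

  x ← (coit f)(z); t(s(z), x) = x ← (coit f)(z); t(e(x), x).

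*In particular, if s : DX → W satisfies s▷ = s, then*

  x ← d; t(s(d), x) = x ← d; t(s(now x), x).

*Proof.* It suffices to treat t = now. If f(z) = inl x, both sides are now(e(x), x). If f(z) = inr z₁, then s(z) = s(z₁), so each side is ▷ of its own value at z₁. Thus both sides equal coit((⟨e, id⟩ + id) f). For the special case take f = out. ∎

## 4 Search-Algebras and Elgot Algebras

**Definition 4** ([9]). A *uniform-iteration algebra* is an object A with an operator sending each f : X → A + X to f^♯ : X → A, subject to

- **Fixpoint:** f^♯ = [id, f^♯] f;
- **Uniformity:** (id + h) f = g h implies f^♯ = g^♯ h.

It is an *Elgot algebra* if, for all f : X → A + X and h : Y → X + Y, it also satisfies

- **Compositionality:** ((f^♯ + id) h)^♯ = ([(id + inl) f, inr inr] [inl, h])^♯ inr.

A *search-algebra* is a morphism a : DA → A with a now = id and a▷ = a.

Search-algebras and uniform-iteration algebras are the same thing. Given a, the operator f^♯ = a (coit f) satisfies Fixpoint by the two equations for a, and Uniformity by finality. Given ♯, the morphism a = out^♯ is a search-algebra by Fixpoint, and f^♯ = a (coit f) by Uniformity.

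The following is the correspondence between complete Elgot algebras and Eilenberg–Moore algebras, specialized to the identity functor and to algebras whose structure map is the identity.

**Theorem 5** ([2, Section 5]). *A search-algebra (A, a) is an Elgot algebra iff a μ = a (Da).*

For d : DX and a term t with values in a search-algebra (A, a), put

  x ⇐ d; t := a(x ← d; now t).

Then (x ⇐ now y; t(x)) = t(y) and (x ⇐ ▷d; t) = (x ⇐ d; t). Lemma 3 holds with ⇐ in place of ←. In an Elgot algebra we also have

  y ⇐ (x ← d; e); t = x ⇐ d; y ⇐ e; t,  (2)

because the two sides are aμ and a(Da) applied to x ← d; now(y ← e; now t). For independent d and e, Lemma 2 therefore gives

  x ⇐ d; y ⇐ e; t = y ⇐ e; x ⇐ d; t.  (3)

**Definition 6.** Let A and B be search-algebras. A morphism h : Z × A → B is *linear* in its second argument if h(z, a(d)) = (q ⇐ d; h(z,q)). For Z = 1 it is a *homomorphism*.

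An Elgot algebra KX with η : X → KX is *stable free* on X if every k : Z × X → A into an Elgot algebra extends uniquely along id × η to a linear morphism Z × KX → A. Stable free search-algebras are defined analogously.

Since f^♯ = a (coit f), linearity is what [9] calls right iteration preservation. Stability is stated in the parametrized form in which [9] uses and verifies it. Linear maps satisfy h(z, x ⇐ d; t) = (x ⇐ d; h(z,t)). Hence they compose, and they preserve ⊥ := a(∞).

## 5 The Monad of Free Elgot Algebras

**Definition 7** ([9]). A monad T is *pre-Elgot* if each TX is an Elgot algebra and each k\* is a homomorphism. It is *strong pre-Elgot* if it is moreover strong, with τ linear. Morphisms are (strong) monad morphisms whose components are homomorphisms.

A strong monad T is a *strong Elgot monad* if it has an operator sending each f : X → T(Y + X) to f† : X → TY, subject to

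- **Fixpoint:** f† = [η, f†]\* f;
- **Naturality:** k\* f† = ([(T inl) k, η inr]\* f)†;
- **Codiagonal:** (T[id, inr] f)† = f††, for f : X → T((Y + X) + X);
- **Uniformity:** f h = T(id + h) g implies f† h = g†;
- **Strength:** τ (id × f†) = ((T dstr) τ (id × f))†, where dstr is the distributivity isomorphism.

In this section we assume that stable free Elgot algebras KX exist. Define (x ← p; t) as the extension of t that is linear in p. We repeatedly use that *two terms linear in p are equal if they agree at p = ηx*. This gives the unit, associativity and substitution laws at once, so K is a strong pre-Elgot monad. Define

  p ⊑ q iff p = (p; q),

and compare morphisms into KY pointwise. This is the order used in [9].

**Lemma 8.** *K satisfies (1). If f : Z → KY + Z and s = [id, s] f, then f^♯ ⊑ s.*

*Proof.* Let h(q,p) = (x ← p; t(q,x)), which is linear in p. By Lemma 3 applied to the invariant a,

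  h(a(d), a(d)) = (p ⇐ d; h(a(d), p)) = (p ⇐ d; h(p,p)).

So both sides of (1) are linear in p, and they agree at ηx. This proves (1), and in particular (p; p) = p.

For the second claim put d = (coit f)(z). By linearity and Lemma 3,

  (f^♯(z); s(z)) = (p ⇐ d; (p; s(z))) = (p ⇐ d; (p; p)) = f^♯(z). ∎

**Theorem 9.**

1. *K is an equational lifting monad.*
2. *The relation ⊑ is a partial order with least element ⊥. Binding is monotone and strict in both arguments. Hence the Kleisli category is enriched over pointed posets and strict monotone maps, and strength preserves ⊑ and ⊥. Moreover, K0 ≅ 1.*
3. *K is the initial pre-Elgot monad and the initial strong pre-Elgot monad.*

*Proof.* (1) First, (y ← q; x ⇐ d; t) = (x ⇐ d; y ← q; t). Indeed, both sides are linear in q, the right one by (3), and they agree at ηy. It follows that (y ← q; x ← p; t) is linear in p. So is (x ← p; y ← q; t), and the two agree at ηx. Thus K is commutative, and Lemma 8 supplies the lifting law.

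(2) Reflexivity is (p; p) = p, and transitivity follows from associativity. If p ⊑ q ⊑ p, then

  p = (p; q) = (p; q; p) = (q; p; p) = (q; p) = q.

From (q; q) = q we also obtain

  (p; q) ⊑ q.  (4)

If p ⊑ q, then (x ← p; t) = (p; x ← q; t) ⊑ (x ← q; t) by (4). If t(x) ⊑ u(x), then the lifting law gives

  (x ← p; t(x); y ← p; u(y)) = (x ← p; t(x); u(x)) = (x ← p; t(x)),

that is, (x ← p; t) ⊑ (x ← p; u).

By linearity, (x ← ⊥; t) = ⊥, so ⊥ is least. By commutativity, (p; ⊥) = (p; ⊥; ⊥) = (⊥; p; ⊥) = ⊥. Finally, every p : K0 satisfies p = (x ← p; ηx) = (x ← p; ⊥) = ⊥, since x ranges over the initial object.

(3) Let T be pre-Elgot. The only candidate for a morphism is the family of homomorphisms θ : KX → TX with θη = η. The homomorphisms θ k\* and (θk)\* θ agree on generators, so θ is a monad morphism. If T is strong pre-Elgot, the linear maps θτ and τ(id × θ) also agree on generators. ∎

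We now turn to fixpoints. Fix a loop f : X → K(Y + X) and a continuation k : Y → KW, and put

  Φ(u) = [k, u]\* f,  φ = [η inl, f]\*,  pₙ(x) = φⁿ(η inr x),  bₙ = [k, ⊥]\* pₙ.

Here n is a variable of type ℕ. By induction, φⁿ(q) = (v ← q; φⁿ(ηv)) and φⁿ(η inl y) = η inl y. Since pₙ₊₁(x) = φⁿ(f(x)), we get

  pₙ₊₁(x) = match f(x) {inl y ↦ η inl y | inr x₁ ↦ pₙ(x₁)},  (5)

and therefore

  b₀(x) = ⊥,  bₙ₊₁(x) = match f(x) {inl y ↦ k(y) | inr x₁ ↦ bₙ(x₁)}.  (6)

Thus the bₙ are the bounded iterates of the loop. We call u : X → KW an *upper bound* of them if bₙ(x) ⊑ u(x) holds in the variables x and n.

**Definition 10.** A *clock* for f is a morphism c : X → Kℕ such that

  c(x) = match f(x) {inl y ↦ η0 | inr x₁ ↦ (K suc)(c(x₁))}.

**Lemma 11 (Normal Form).** *If c is a clock for f, then*

  w(x) = n ← c(x); bₙ₊₁(x)

*is a fixpoint of Φ, the least pre-fixpoint of Φ, and the least upper bound of the bₙ.*

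*Proof.* The lemma follows from three claims.

*(a) w is a fixpoint.* Unfolding c gives

  w(x) = match f(x) {inl y ↦ b₁(x) | inr x₁ ↦ n ← c(x₁); bₙ₊₂(x)}.

Expand b₁(x) and bₙ₊₂(x) by (6). By (1), the resulting inner occurrences of f(x) may be replaced by η inl y and η inr x₁, respectively. The branches become k(y) and w(x₁), so w = Φ(w).

*(b) w lies below every upper bound u.* By monotonicity and (4), w(x) ⊑ (c(x); u(x)) ⊑ u(x).

*(c) Every u with Φ(u) ⊑ u is an upper bound.* Put uₙ = [k, u]\* pₙ. Then u₀ = u, bₙ ⊑ uₙ, and uₙ₊₁ = [k, Φ(u)]\* pₙ ⊑ uₙ. The last inequality shows that both uₙ(x) and (uₙ(x); u(x)) solve the primitive recursion

  R(x, 0) = u(x),  R(x, n+1) = (uₙ₊₁(x); R(x, n)).

They are therefore equal, which means uₙ ⊑ u. ∎

**Corollary 12 (Kleene Fixpoint Theorem).** *For f : X → KY + X, the morphism f^♯ is the least pre-fixpoint of u ↦ [id, u] f and the least upper bound of the bounded iterates of f.*

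*Proof.* Define l : X × ℕ → Kℕ + X × ℕ by

  l(x,m) = case f(x) of inl q ↦ inl(ηm) | inr x₁ ↦ inr(x₁, m+1).

Uniformity along id × suc and linearity of K suc give l^♯(x, m+1) = (K suc)(l^♯(x,m)). By Fixpoint, l^♯(−, 0) is then a clock for ηf. Apply Lemma 11 to ηf with k = id. We have w ⊑ f^♯ because f^♯ is a fixpoint, and f^♯ ⊑ w by Lemma 8. ∎

**Theorem 13.** *If every f : X → K(Y + X) has a clock, then K is a strong Elgot monad, with f† the least fixpoint of u ↦ [η, u]\* f.*

The five laws are routine consequences of Lemma 11 and are checked in Appendix A.1.

## 6 The Delay Quotient under Countable Choice

Let ι(x,n) = ▷ⁿ(now x). Following [9], we assume in this section that the coequalizers

  D(X × ℕ) ⇉ DX —ρ→ QX  (7)

of ι\* and D fst exist and are preserved by all functors Z × (−). We no longer assume that K exists. Clearly Q is a functor and ρ is natural. Put η = ρ now. Evaluating the parallel pair at (x ← d; now(x,1)) and using Lemma 2 gives ρ▷ = ρ.

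The next statement is [9, Theorem 35].

**Theorem 14.** *The following are equivalent.*

1. *D preserves the coequalizers (7).*
2. *Each QX carries a search-algebra structure α with α (Dρ) = ρ μ.*
3. *Each (QX, η) is a stable free Elgot algebra on X, whose structure α satisfies α (Dρ) = ρ μ, and ρ = ((η + id) out)^♯.*
4. *Q extends to a strong monad such that ρ is a strong monad morphism.*

*Proof.* We prove 2 ⇒ 3 ⇒ 4 here. The remaining implications are in Appendix A.2.

*2 ⇒ 3.* Consider the transformations, natural in A,

  r : A × D1 → DA,  r(q,t) = (t; now q),

  r̄ : A × DD1 → DDA,  r̄(q,e) = (t ← e; now r(q,t)).

If (A, a) is a search-algebra, both are split epic. Indeed, Lemma 3 with s = a gives r(a(d), D!(d)) = d. With s = a(Da) it then gives

  r̄(s(e), DD!(e)) = (d ← e; now r(a(d), D!(d))) = e.

Take A = QX. Products of ρ with identities are epic, so naturality of r and r̄ shows that id × Dρ and DDρ are epic. Now

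  α μ (DDρ) = ρ μ μ = ρ μ (Dμ) = α (Dα)(DDρ),

so QX is an Elgot algebra by Theorem 5. Also ρ = ρ μ (D now) = α (Dη). Since Dη = coit((η + id) out), this is the stated formula for ρ. In term notation it reads ρ(d) = (x ⇐ d; ηx).

Let k : Z × X → A with A an Elgot algebra. Any linear extension h of k must therefore satisfy

  h(z, ρ(d)) = x ⇐ d; k(z,x).  (8)

By (2), the right-hand side has the same value at d = ι\*(e) and at d = (D fst)(e), namely (x,n) ⇐ e; k(z,x). So (8) defines a unique h, and h extends k. Again by (2),

  h(z, α(Dρ(e))) = (x ⇐ μ(e); k(z,x)) = (d ⇐ e; h(z, ρ(d))) = (q ⇐ Dρ(e); h(z,q)).

Cancelling id × Dρ shows that h is linear.

*3 ⇒ 4.* Section 5 makes Q a strong monad. From ρ(d) = (x ⇐ d; ηx) and linearity,

  (x ← ρ(d); ρ(t)) = (x ⇐ d; ρ(t)) = α(Dρ(x ← d; now t)) = ρ(x ← d; t).

So ρ is a strong monad morphism. Since ρ is epic, the monad extends the given functor Q. ∎

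Countable choice takes the following form:

  **(CC)** The functor (−)^ℕ preserves the coequalizers (7).

By Proposition 1(2), define sequential search S : (D(Y+1))^ℕ → DY by

  S(s) = ▷ match s₀ {inl y ↦ now y | inr ⋆ ↦ S(s′)}.

It is natural in Y by uniqueness.

**Lemma 15.** *Under (CC) there is a natural transformation seq : (Q(Y+1))^ℕ → QY with seq(ρ∘s) = ρ(S(s)).*

*Proof.* We must show that ρS coequalizes (ι\*)^ℕ and (D fst)^ℕ. For s : (D((Y+1) × ℕ))^ℕ and m : ℕ, define a search S⁺(s,m) : D(Y × ℕ) that adds up the recorded delays:

  S⁺(s,m) = ▷((v,n) ← s₀; case v of inl y ↦ now(y, m+n) | inr ⋆ ↦ S⁺(s′, m+n)).

Both (D fst)(S⁺(s,m)) and S((D fst)∘s) solve

  R(s,m) = ▷((v,n) ← s₀; case v of inl y ↦ now y | inr ⋆ ↦ R(s′, m+n)).

Both ι\*(S⁺(s,m)) and ▷ᵐS(ι\*∘s) solve the same equation with ▷ᵐ⁺ⁿ(now y) in place of now y. For the latter term, this follows from Lemma 2, which gives

  ▷ᵐS(ι\*∘s) = ▷((v,n) ← s₀; ▷ᵐ⁺ⁿ(case v of inl y ↦ now y | inr ⋆ ↦ S(ι\*∘s′))).

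By uniqueness of solutions,

  ρS(ι\*∘s) = ρ ι\* S⁺(s,0) = ρ (D fst) S⁺(s,0) = ρS((D fst)∘s).

So seq exists. Its naturality follows from that of S by cancelling the epimorphism ρ^ℕ. ∎

**Theorem 16 (Main Theorem).** *Assume (CC).*

1. *The conditions of Theorem 14 hold. In particular, Q is an equational lifting monad, the initial pre-Elgot monad and the initial strong pre-Elgot monad.*
2. *Q is a strong Elgot monad. For f : X → Q(Y + X), the morphism f† is the least fixpoint of u ↦ [η, u]\* f.*

*Proof.* (1) We verify condition 2 of Theorem 14, after which Theorem 9 applies.

Let ◁ = [now, id] out, and define obs : DA × ℕ → A + 1 by obs(u,n) = (id + !)(out(◁ⁿu)). This is natural in A by fusion, and

  obs(now q, 0) = inl q,  obs(▷u, 0) = inr ⋆,  obs(▷u, n+1) = obs(u,n).

For u : DQX and e : DDX put

  α(u) = seq(λn. [Q inl, η inr](obs(u,n))),

  β(e) = S(λn. [D inl, now inr](obs(e,n))).

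By naturality, α (Dρ) = ρ β. The equation for S gives β(now d) = ▷d and β(▷e) = ▷β(e), so β = ▷μ by Proposition 1(1). Hence α (Dρ) = ρ μ.

In particular α now ρ = α (Dρ) now = ρ, and so α now = id. Prefixing a stream with now(inr ⋆) changes S by one ▷. Cancelling ρ^ℕ, we see that prefixing a stream with η(inr ⋆) leaves seq unchanged. Thus α▷ = α.

(2) By Theorem 13 it suffices to find a clock for each f. Since ρ is now a strong monad morphism, we may apply it to the equation for S and cancel ρ^ℕ. This gives

  seq(s) = match s₀ {inl y ↦ ηy | inr ⋆ ↦ seq(s′)}.

With pₙ as in Section 5, we search for the round in which f exits:

  σ(x) = λn. match pₙ₊₁(x) {inl y ↦ η inl n | inr x₁ ↦ η inr ⋆},  c(x) = seq(σ(x)).

As p₁ = f, we obtain

  c(x) = match f(x) {inl y ↦ η0 | inr x₁ ↦ seq(σ(x)′)}.

The n-th entry of σ(x)′ tests pₙ₊₂(x) and reports n+1. Expand pₙ₊₂(x) by (5), and use (1) to replace the inner f(x) by η inr x₁. This turns pₙ₊₂(x) into pₙ₊₁(x₁), and hence σ(x)′ into Q(suc + id)∘σ(x₁). By naturality of seq, the second branch becomes (Q suc)(c(x₁)). So c is a clock. ∎

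## 7 Free Uniform-Iteration Algebras

Suppose that stable free search-algebras UX exist. The construction of the monad in Section 5 and the proof of Lemma 8 use neither (2) nor (3), so they apply to U. Commutativity does not carry over.

The argument for commutativity in the appendix of [9] identifies two homomorphisms UX × UY → U(X × Y) because they agree along η × η. But UX × UY is not generated by X × Y. Already in **Set**, the pairs (ηx, ⊥) lie outside the generated subalgebra.

Recall that the *limited principle of omniscience* (LPO) says that ℕ → D1 is complemented. In a topos, this means that every element of DX is either ∞ or of the form ι(x,n).

**Theorem 17.** *The following are equivalent.*

1. *U is commutative.*
2. *Every UX is an Elgot algebra.*
3. *Theorem 9 and Corollary 12 hold for U.*

*If **C** is a topos, they are also equivalent to U0 ≅ 1, and to LPO.*

*Proof.* Under 2, UX is a stable free Elgot algebra, so 2 ⇒ 3. Trivially 3 ⇒ 1.

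Assume 1. Then ⊑ is antisymmetric, as in the proof of Theorem 9. For (A, a) = UX, define f, g : DDA → A + DDA by f = (a + id) out and

  g(now(now q)) = inl q,  g(now(▷d)) = inr(now d),  g(▷e) = inr e.

Then coit f = Da and coit g = μ, so f^♯ = a(Da) and g^♯ = aμ. The search-algebra equations show that aμ is a fixpoint of [id, −] f and that a(Da) is a fixpoint of [id, −] g. By Lemma 8 each lies below the other. Theorem 5 now gives 2.

Let **C** be a topos. Condition 3 includes U0 ≅ 1. To derive LPO from this, define a : DΩ → Ω in the internal logic by

  a(d) = (∃n. d = ι(true, n)) ∨ (d = ∞).

Then a(now q) = q and a(▷d) = a(d), so Ω is a search-algebra. If U0 ≅ 1, there is a homomorphism h : 1 → Ω, that is, h(⋆) = a(Dh(t)) for all t : D1. Taking t = ∞ gives h(⋆) = true. For general t the equation now says that t is finite or t = ∞, which is LPO.

Finally, in any search-algebra, aμ and a(Da) both send ι(d,n) to a(d) and ∞ to a(∞). So LPO implies 2. ∎

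**Example 18.** In a Grothendieck topos the functor D is accessible. Search-algebras therefore form a locally presentable category, and their forgetful functor is accessible and preserves limits. Hence free search-algebras exist [3, Chapters 1–2]. They are stable, because linear maps Z × UX → A correspond to homomorphisms into the pointwise algebra A^Z. Replacing A^Z by a dependent product gives the formulation of stability by slices in [9].

Take sheaves on the one-point compactification of the discrete natural numbers. The characteristic functions of the isolated points form a binary sequence. The statement that it contains a 1 holds exactly on the set of isolated points. That set is dense, so the negation holds nowhere, and LPO fails.

In this topos, therefore, U is not commutative, U0 ≇ 1, and the free iteration operators do not make U pre-Elgot. This contradicts Theorem 22, Corollary 24 and Theorem 29 of [9]. The same happens in Johnstone's topological topos [11], one of the intended models there.

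## 8 Conclusions and Further Work

For the monad of free Elgot algebras, least-fixpoint iteration reduces to solving the step-counting equation, and any solution will do. Countable choice supplies a solution by letting sequential search descend to the delay quotient. No completeness of the order or effectiveness of the quotient has to be established. Compositionality, however, must be included among the axioms of the algebras, since freeness does not force it.

Theorem 13 does not mention choice. It would be useful to know whether clocks exist under principles weaker than (CC), and to find a model in which K exists but some loop has no clock.

## A Appendix: Remaining Details and Proofs

### A.1 Proof of Theorem 13

Let f† be the morphism w of Lemma 11 for k = η. Being a least fixpoint, it does not depend on the clock, and it satisfies **Fixpoint**.

Since k\* is strict, it sends the bounded iterates for the continuation η to those for k. The formula for w therefore gives, for every k,

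  k\* f† is a fixpoint and the least pre-fixpoint of u ↦ [k, u]\* f.  (9)

**Naturality.** Both sides are the least pre-fixpoint of u ↦ [k, u]\* f.

**Codiagonal.** This is the familiar diagonal rule for least pre-fixpoints. Put Ψ(u,v) = [[η, u], v]\* f and G(u) = [η, u]\* f†. By (9):

- G(u) is the least pre-fixpoint of Ψ(u, −);
- g = f†† is the least pre-fixpoint of G;
- h = (K[id, inr] f)† is the least pre-fixpoint of u ↦ Ψ(u,u).

All three are fixpoints. From g = G(g) = Ψ(g, G(g)) = Ψ(g,g) we get h ⊑ g. From Ψ(h,h) = h we get G(h) ⊑ h, and hence g ⊑ h.

For the last two laws we take k = η, indicate the loop by a superscript, and fix a clock c for f.

**Uniformity.** Let ψ = K(id + h) and suppose f h = ψ g. Then c h is a clock for g. Also ψ φ^g = φ^f ψ, so fusion gives ψ(pₙ^g(z)) = pₙ^f(h(z)). Since [η, ⊥]\* ψ = [η, ⊥]\*, we have bₙ^g = bₙ^f h. The formula for w yields g† = f† h.

**Strength.** Let ψ = (K dstr) τ and g(z,x) = ψ(z, f(x)). Then c snd is a clock for g. Both ψ(z, φ^f(q)) and φ^g(ψ(z,q)) equal

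  match q {inl y ↦ η inl(z,y) | inr x ↦ g(z,x)}.

By fusion, pₙ^g(z,x) = ψ(z, pₙ^f(x)). By strictness of τ, it follows that bₙ^g(z,x) = τ(z, bₙ^f(x)). Therefore

  g†(z,x) = (n ← c(x); τ(z, bₙ₊₁^f(x))) = τ(z, f†(x)). ∎

### A.2 Remaining Implications of Theorem 14

*4 ⇒ 2.* Let α be ρ : DQX → QQX followed by the multiplication of Q. The required equations follow from the monad morphism laws and ρ▷ = ρ.

*1 ⇒ 2.* We have μ (Dι\*) = ι\* μ and μ (DD fst) = (D fst) μ. So ρμ coequalizes Dι\* and DD fst, and factors as α (Dρ). Then α now ρ = ρ and α ▷ (Dρ) = ρ ▷ μ = α (Dρ). Cancel the epimorphisms ρ and Dρ.

*2 ⇒ 1.* We showed in the proof of 2 ⇒ 3 that Dρ is epic. It remains to factor through Dρ any h : DDX → W with h (Dι\*) = h (DD fst).

By naturality of r, the morphism h r coequalizes ι\* × id and (D fst) × id. Hence h(r(d,t)) = h̄(ρ(d), t) for some h̄. The morphism b = h̄⟨α, D!⟩ satisfies

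  b(Dρ(e)) = h(r(μ(e), D!(e))) = h(e; now μ(e)).

To see that this equals h(e), define E : DDX × ℕ → DD(X × ℕ) by coiteration:

  E(now d, m) = now(x ← d; now(x,m)),  E(▷e, m) = ▷E(e, m+1).

By Proposition 1(1), (DD fst)(E(e,m)) = e. Using Lemma 2, both (Dι\*)(E(e,m)) and (e; now(▷ᵐμ(e))) solve

  R(now d, m) = now(▷ᵐd),  R(▷e, m) = ▷R(e, m+1),

so they are equal. Evaluating the assumption on h at E(e,0) gives h(e; now μ(e)) = h(e). Thus b (Dρ) = h. ∎
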